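\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\wh}{\widehat}
\newcommand{\fbl}{\mathrm{FBL}^{(p,\infty)}}
\newcommand{\FVL}{\mathrm{FVL}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C_{p,\infty}}
\newcommand{\cD}{\mathcal D}

\title[The exact free norm for upper $p$-estimates]{Banach lattices with upper $p$-estimates: the exact free norm and optimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $1<p<\infty$ and $\frac1p+\frac1q=1$. Garc\'ia-S\'anchez, Leung, Taylor and Tradacete used $\ell^{p,\infty}$ to describe the norm of the free Banach lattice with upper $p$-estimates $\fbl[E]$ up to the factor $q^{1/q}$. We give an exact formula for this norm. We then determine how well it can be witnessed by weak-$L^p$ spaces. Among all lattice norms within a factor $K$ of the usual weak-$L^p$ norm, the least possible loss is exactly
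\[\bigl(1+(q-1)K^{-pq}\bigr)^{1/q}.\]
Thus $q^{1/q}$ is optimal, and no lattice renorming of weak-$L^p$ is an isometric witness. Rearrangement invariant renormings do not improve on $q^{1/q}$ at all. In contrast, we construct one symmetric sequence space which witnesses the norm isometrically for every $E$. As an application, we solve the subspace problem for $\fbl$ with no loss in the constants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a real Banach space $E$, let $\FVL[E]$ be the vector lattice of functions on $E^*$ generated by the evaluations $\delta_x(x^*)=x^*(x)$, $x\in E$. An operator $T$ from $E$ into a Banach lattice $X$ induces a unique lattice homomorphism $\wh T:\FVL[E]\to X$ with $\wh T\delta_x=Tx$. Each non-empty class $\cD$ of non-zero Banach lattices therefore defines a lattice norm
\[
\rho_\cD(f)=\sup\bigl\{\|\wh Tf\|_X: X\in\cD,\ T:E\to X,\ \|T\|\le1\bigr\},
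\]
and the completion of $(\FVL[E],\rho_\cD)$ is the \emph{free Banach lattice generated by $E$} for that class; see \cite[Section 2]{GLTT}. We write $\rho_Y$ when $\cD=\{Y\}$.
\medskip

Such a norm is useful mainly when it can be computed. Suppose that $Y$ is a Banach lattice of sequences with the Fatou property which contains $c_{00}$. An operator into $Y$ is given by a sequence of functionals, so
\begin{equation}\label{eq:Y}
\rho_Y(f)=\sup\Bigl\{\|(f(x_k^*))_{k=1}^n\|_Y:\ n\in\N,\ \sup_{x\in B_E}\|(x_k^*(x))_{k=1}^n\|_Y\le1\Bigr\}.
\end{equation}
With $Y=\ell^1$ this is the free norm for the class of all Banach lattices \cite{ART}. With $Y=\ell^p$ it is the free norm for the Banach lattices with $p$-convexity constant one \cite{JLTTT}. The theory developed in \cite{OTTT} rests on these two identities.
\medskip

Throughout, $1<p<\infty$ and $q=p/(p-1)$, so that $p+q=pq$. A Banach lattice satisfies an \emph{upper $p$-estimate with constant $M$} if
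\begin{equation}\label{eq:upe}
\Bigl\|\bigvee_{j=1}^m|x_j|\Bigr\|\le M\Bigl(\sum_{j=1}^m\|x_j\|^p\Bigr)^{1/p}
\end{equation}
for all disjoint $x_1,\dots,x_m$. The inequality then holds for arbitrary vectors, with the same constant \cite[Proposition 1.f.6]{LT2}. Let $\cC$ be the class of Banach lattices satisfying \eqref{eq:upe} with $M=1$. We put $\rho=\rho_{\cC}$ and denote the corresponding free Banach lattice by $\fbl[E]$. The basic members of $\cC$ are the spaces $L^{p,\infty}(\mu)$, normed by
\[
\|y\|_{p,\infty}=\sup\Bigl\{\mu(A)^{-1/q}\int_A|y|\,d\mu:\ 0<\mu(A)<\infty\Bigr\}.
\]

A formula for $\rho$ was asked for in \cite[Remark 6.2]{JLTTT} and \cite[Section 9.6]{OTTT}. Garc\'ia-S\'anchez, Leung, Taylor and Tradacete \cite[Theorem 3.5]{GLTT} gave an isomorphic answer. From Pisier's factorization theorem \cite{Pisier} they deduced that
\begin{equation}\label{eq:GLTT}
\rho_{\ell^{p,\infty}}\le\rho\le\gamma_p\,\rho_{\ell^{p,\infty}},\qquad \gamma_p=q^{1/q}.
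\end{equation}
A three-dimensional example in \cite[Section 4]{GLTT} shows that the best constant $C$ in \eqref{eq:GLTT} satisfies $C^q\ge 3\cdot2^{q-1}/(1+2^q)>1$. It is also shown there that the norms $\sup_A\mu(A)^{1/p-1/r}\|y\chi_A\|_r$, $1<r<p$, do not remove the constant. These matters are taken up again in \cite[Section 3]{GLTT2}. To our knowledge, three things have remained undetermined: the exact value of $\rho$, the best constant in \eqref{eq:GLTT}, and the effect of an arbitrary renorming of weak-$L^p$. We determine all three.
\medskip

Write $[n]=\{1,\dots,n\}$. For $x_1^*,\dots,x_n^*\in E^*$ and $I\subseteq[n]$, set
\begin{equation}\label{eq:nu}
w(I)=\sup_{x\in B_E}\sum_{k\in I}|x_k^*(x)|,\qquad
\nu(x_1^*,\dots,x_n^*)=\max\Bigl(\sum_j w(I_j)^q\Bigr)^{1/q},
\end{equation}
where the maximum runs over all partitions $(I_j)$ of $[n]$. Our first result (Theorem~\ref{t:exact}) is the identity
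\begin{equation}\label{eq:exact}
\|f\|_{\fbl[E]}=\sup\Bigl\{\sum_{k=1}^n|f(x_k^*)|:\ n\in\N,\ \nu(x_1^*,\dots,x_n^*)\le1\Bigr\}.
\end{equation}

Our main result concerns renormings. For $K\ge1$, a \emph{$K$-renorming} of $L^{p,\infty}(\mu)$ is that space with a lattice norm satisfying $\|y\|_{p,\infty}\le\|y\|\le K\|y\|_{p,\infty}$. Define
\begin{equation}\label{eq:gammaK}
\gamma_p(K)=\Bigl(1+\frac{q-1}{K^{pq}}\Bigr)^{1/q}.
\end{equation}
We construct a $K$-renorming $Y\in\cC$ of $\ell^{p,\infty}$ such that
\[
\rho_Y\le\rho\le\gamma_p(K)\,\rho_Y\qquad\text{for every }E
\]
(Theorem~\ref{t:upper}). We also prove that no class of $K$-renormings, over any measure spaces, gives a smaller constant, even for $E=\ell^1$ (Theorem~\ref{t:lower}). Since $\gamma_p(1)=\gamma_p$, the constant in \eqref{eq:GLTT} is optimal. Since $\gamma_p(K)$ decreases to $1$ without reaching it, renorming can make the loss arbitrarily small but can never remove it.
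\medskip

Symmetry changes the answer. No equivalent rearrangement invariant norm on weak-$L^p$ does better than $\gamma_p$ (Theorem~\ref{t:lower}). Nevertheless, there is a symmetric sequence space $U$ with $\rho=\rho_U$ for every $E$ (Theorem~\ref{t:U}). So an exact formula of the form \eqref{eq:Y} does exist, but not with a space lattice isomorphic to weak-$L^p$.
\medskip

Several ingredients come from earlier work. Inequality \eqref{eq:pisier} below is Pisier's argument \cite{Pisier}. Superadditive set functions were used in factorization theory by Kalton and Montgomery-Smith \cite{KMS}. Montgomery-Smith \cite{MS} proved that the constant in Pisier's theorem on $(q,1)$-summing operators on spaces of continuous functions is best possible. The case $K=1$ of our lower bound is a counterpart of his result, and we claim no novelty for the configuration of $k$-element sets on which Proposition~\ref{p:free} is based. The blocks of rapidly increasing length in the construction of $U$ follow the classical method for embedding unconditional bases into symmetric ones \cite{Lin}.

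\subsection{Outline of the paper}
In Section~\ref{s:exact} we prove \eqref{eq:exact} and use it to estimate the free norm of certain order statistics in $\FVL[\ell^1]$. In Section~\ref{s:lower} we estimate the same functions in renormings of weak-$L^p$ by a random covering argument. Comparing the two estimates gives all the lower bounds. Section~\ref{s:upper} contains the constructions of the optimal renorming and of $U$. Section~\ref{s:sub} applies \eqref{eq:exact} to the subspace problem.

\section{The exact norm of \texorpdfstring{$\fbl[E]$}{the free lattice}}\label{s:exact}

In this section we replace the measure in the definition of weak-$L^p$ by a superadditive set function. The resulting finite dimensional lattices witness $\rho$ isometrically.

\subsection{Weak-\texorpdfstring{$L^p$}{Lp} spaces over superadditive set functions}
Let $\Om$ be a finite set. Call $\psi:2^\Om\to[0,\infty)$ \emph{admissible} if it vanishes exactly at $\emptyset$ and
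\[
\psi(A)^q+\psi(B)^q\le\psi(A\cup B)^q\qquad\text{whenever }A\cap B=\emptyset.
\]
Let $\ell_\psi$ be $\R^\Om$ with the lattice norm
\[
\|y\|_\psi=\max_{B\ne\emptyset}\frac1{\psi(B)}\sum_{\omega\in B}|y(\omega)|.
\]
The choice $\psi(B)=|B|^{1/q}$ gives the usual weak-$\ell^p$ norm.

\begin{lem}\label{l:model}
If $\psi$ is admissible, then $\ell_\psi\in\cC$.
\end{lem}

\begin{proof}
Let $y_1,\dots,y_m$ have disjoint supports $A_1,\dots,A_m$. For $B\subseteq\Om$, H\"older's inequality and admissibility give
\[
\sum_{\omega\in B}\Bigl|\sum_jy_j(\omega)\Bigr|\le\sum_j\|y_j\|_\psi\,\psi(B\cap A_j)\le\Bigl(\sum_j\|y_j\|_\psi^p\Bigr)^{1/p}\psi(B).\qedhere
\]
\end{proof}

We shall also use the standard dual form of \eqref{eq:upe}.

\begin{lem}\label{l:dual}
If $X\in\cC$ and $b_1,\dots,b_m\in X^*_+$, then $\sum_j\|b_j\|^q\le\|\sum_jb_j\|^q$.
\end{lem}

\begin{proof}
Put $b=\sum_jb_j$. For positive $x_j\in B_X$ and $\alpha_j\ge0$ we have
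\[
\sum_j\alpha_jb_j(x_j)\le b\Bigl(\bigvee_j\alpha_jx_j\Bigr)\le\|b\|\,\|\alpha\|_p.
\]
Take the supremum over the $x_j$ and then over $\|\alpha\|_p\le1$.
\end{proof}

\subsection{The formula}

\begin{thm}\label{t:exact}
For every Banach space $E$, formula \eqref{eq:exact} holds on $\FVL[E]$. Consequently, $\fbl[E]$ is the closure of $\FVL[E]$ in the Banach lattice of positively homogeneous functions on $E^*$ for which the right-hand side of \eqref{eq:exact} is finite, normed by that expression.
\end{thm}

\begin{proof}
Denote the right-hand side of \eqref{eq:exact} by $\widetilde\rho(f)$, and let $f\in\FVL[E]$. Suppose that $\nu(x_1^*,\dots,x_n^*)\le1$, where we may assume that all $x_k^*$ are non-zero. Define
\begin{equation}\label{eq:psi}
\psi(I)=\nu\bigl((x_k^*)_{k\in I}\bigr),\qquad T:E\to\ell_\psi,\quad Tx=(x_k^*(x))_{k=1}^n.
\end{equation}
Partitions of two disjoint sets combine to a partition of their union, so $\psi$ is admissible. Since $w\le\psi$, the operator $T$ is a contraction. By Lemma~\ref{l:model},
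\[
\rho(f)\ge\|\wh Tf\|_\psi=\|(f(x_k^*))_k\|_\psi\ge\frac1{\psi([n])}\sum_k|f(x_k^*)|\ge\sum_k|f(x_k^*)|.
\]
Thus $\widetilde\rho(f)\le\rho(f)$.
\medskip

Conversely, let $X\in\cC$ and let $T:E\to X$ be a contraction. Write $f=G(\delta_{x_1},\dots,\delta_{x_m})$ for a lattice-linear expression $G$. Choose $b\in X^*_+$ of norm one with $b(|\wh Tf|)=\|\wh Tf\|$. Kakutani's theorem \cite[Theorem 1.b.2]{LT2}, applied to the seminorm $b(|\cdot|)$, gives a lattice homomorphism $Q:X\to L^1(\mu)$ with $\int Qx\,d\mu=b(x)$. With $h_i=QTx_i$ we have $\|\wh Tf\|=\|G(h_1,\dots,h_m)\|_1$.

Let $\ep>0$. The function $G$ is Lipschitz, and the $h_i$ can be approximated in $L^1$ by their averages over a finite family of disjoint sets $A_1,\dots,A_n$ of finite positive measure. As $G$ is also positively homogeneous, the sets can be chosen so that
\[
\|\wh Tf\|-\ep\le\sum_{k=1}^n\Bigl|G\Bigl(\int_{A_k}h_1\,d\mu,\dots,\int_{A_k}h_m\,d\mu\Bigr)\Bigr|=\sum_{k=1}^n|f(x_k^*)|.
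\]
Here $x_k^*=T^*b_k$ and $b_k(x)=\int_{A_k}Qx\,d\mu$. The $b_k$ are positive and $\sum_kb_k\le b$. For $x\in B_E$ we have $\sum_{k\in I}|x_k^*(x)|\le\sum_{k\in I}b_k(|Tx|)$, so $w(I)\le\|\sum_{k\in I}b_k\|$. Lemma~\ref{l:dual} now gives $\nu(x_1^*,\dots,x_n^*)\le1$. Hence $\rho(f)\le\widetilde\rho(f)$.
\medskip

Finally, $\widetilde\rho$ dominates the supremum norm on $B_{E^*}$ and is lower semicontinuous for pointwise convergence. It is therefore a complete lattice norm on the positively homogeneous functions on which it is finite. This proves the last assertion.
\end{proof}

\begin{remark}\label{r:convex}
For an operator $T$ from $E$ into a Banach lattice, let $M^{(p,\infty)}(T)$ be the least $M$ such that $\|\bigvee_j|Tx_j|\|\le M(\sum_j\|x_j\|^p)^{1/p}$ for all finite families in $E$. If $T=(x_k^*)_{k=1}^n:E\to\ell^1(n)$, then $\|\bigvee_j|Tx_j|\|_1$ is the maximum of $\sum_j\sum_{k\in I_j}|x_k^*(x_j)|$ over the partitions $(I_j)$ of $[n]$, with empty parts allowed. Therefore $M^{(p,\infty)}(T)=\nu(x_1^*,\dots,x_n^*)$.
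\end{remark}

\subsection{Order statistics}
Let $k\ge2$ and $N=k^2$. The $k$-th largest of the moduli of $N$ vectors in a vector lattice is
\[
m_k(y_1,\dots,y_N)=\bigvee_{S\subseteq[N],\ |S|=k}\ \bigwedge_{i\in S}|y_i|.
\]
Put $f_k=m_k(\delta_{e_1},\dots,\delta_{e_N})\in\FVL[\ell^1]$. For every class $\cD$,
\begin{equation}\label{eq:fk}
\rho_\cD(f_k)=\sup\bigl\{\|m_k(y_1,\dots,y_N)\|_Y:\ Y\in\cD,\ y_i\in B_Y\bigr\}.
\end{equation}

\begin{prop}\label{p:free}
We have $\liminf_{k\to\infty}k^{-1/p}\rho(f_k)\ge\gamma_p$.
\end{prop}

\begin{proof}
Let $\mathcal S$ be the family of $k$-element subsets of $[N]$, with uniform probability $\PP$, and let $A_i=\{S\in\mathcal S:i\in S\}$. Consider the functionals $x_S^*=\binom Nk^{-1}\chi_S\in\ell^\infty$, $S\in\mathcal S$. Then $\sum_Sf_k(x_S^*)=1$, and $w(I)=\max_i\PP(I\cap A_i)$ for $I\subseteq\mathcal S$.

Let $(I_j)$ be a partition of $\mathcal S$, and choose $i_j$ with $w(I_j)=\PP(I_j\cap A_{i_j})$. The sets $B_i=\bigcup_{j:\,i_j=i}(I_j\cap A_i)$ are disjoint, $B_i\subseteq A_i$, and $\sum_jw(I_j)^q\le\sum_i\PP(B_i)^q$. Arrange the numbers $\PP(B_i)$ in decreasing order as $\beta_1\ge\dots\ge\beta_N$. The union of any $m$ of the sets $A_i$ has probability $\pi_1+\dots+\pi_m$, where
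\[
\pi_m=\PP(\min S=m)=\binom{N-m}{k-1}\Big/\binom Nk.
\]
Hence $\beta_1+\dots+\beta_m\le\pi_1+\dots+\pi_m$ for all $m$. Summation by parts and H\"older's inequality yield
\[
\|\beta\|_q^q\le\sum_m\beta_m^{q-1}\pi_m\le\|\beta\|_q^{q-1}\|\pi\|_q.
\]
It follows that $\nu((x_S^*)_S)\le\|\pi\|_q$. Now $\pi_1=1/k$ and $\pi_{m+1}\le(1-\frac{k-1}N)\pi_m$. By Theorem~\ref{t:exact},
\[
\rho(f_k)\ge\|\pi\|_q^{-1}\ge k\Bigl(1-\Bigl(1-\frac{k-1}{k^2}\Bigr)^q\Bigr)^{1/q}=(1+o(1))\,q^{1/q}k^{1/p}.\qedhere
\]
\end{proof}

\section{Distinguishing \texorpdfstring{$\rho$}{the free norm} from the renormings of weak-\texorpdfstring{$L^p$}{Lp}}\label{s:lower}

We now estimate \eqref{eq:fk} from above in a $K$-renorming of $L^{p,\infty}(\mu)$. The first lemma reduces the problem to a function whose level sets are covered by many small pieces. Random subfamilies of these pieces then behave predictably on each level set.

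\begin{lem}\label{l:reduce}
Let $K,R\ge1$, $0<\delta<1$ and $\lambda=1+\delta$. There is a constant $C_0=C_0(p,K,R,\delta)$ with the following property. Let $Y$ be a $K$-renorming of some $L^{p,\infty}(\mu)$, and let $y_1,\dots,y_N\in B_Y$, where $N=k^2$. Then there are disjoint sets $\Om_j$, $j\in\Gamma\subseteq\Z$, of finite positive measure, and measurable subsets $A_1,\dots,A_N$ of $\Om'=\bigcup_{j\in\Gamma}\Om_j$, such that $z=\sum_{j\in\Gamma}\lambda^j\chi_{\Om_j}$ satisfies:
\begin{enumerate}
\item Each point of $\Om'$ lies in exactly $k$ of the $A_i$, and $\|z\chi_{A_i}\|\le1$ for all $i$.
\item The numbers $\theta_{ij}=\mu(A_i\cap\Om_j)/\mu(\Om_j)$ satisfy
\[\frac1N\sum_i\theta_{ij}=\frac1k\qquad\text{and}\qquad\frac1N\sum_i\theta_{ij}^2\le\frac1{kR}.\]
\item $\|z\|_{p,\infty}\le k^{1/p}$.
\item $\|m_k(y_1,\dots,y_N)\|\le(1+\delta)\|z\|+C_0$.
\end{enumerate}
\end{lem}

\begin{proof}
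Put $g=m_k(y_1,\dots,y_N)$. For $j\in\Z$ let $\Om_j=\{\lambda^j\le g<\lambda^{j+1}\}$, and let
\[\Gamma=\{j:\lambda^{jp}\mu(\Om_j)\ge R\}.\]
Place $\omega\in\Om'$ in $A_i$ if $i$ is one of the first $k$ indices with $|y_i(\omega)|\ge g(\omega)$. Then $z\chi_{A_i}\le|y_i|$, and (1) follows.

Since $\|y_i\|_{p,\infty}\le1$, we have $\mu(A_i\cap\Om_j)\le\lambda^{-jp}$. Thus $\theta_{ij}\le1/R$ for $j\in\Gamma$. Together with $\sum_i\theta_{ij}=k$, this gives (2).

For a set $A$ of finite measure,
\[
k\int_Az\,d\mu=\sum_i\int_{A\cap A_i}z\,d\mu\le\sum_i\mu(A\cap A_i)^{1/q}\le N^{1/p}(k\mu(A))^{1/q},
\]
which is (3).

Finally, let $z'=\sum_{j\notin\Gamma}\lambda^j\chi_{\Om_j}$. For $t>0$,
\[
\mu(z'>t)\le R\sum_{\lambda^j>t}\lambda^{-jp}\le\frac{R\,t^{-p}}{1-\lambda^{-p}}.
\]
The standard inequality $\|y\|_{p,\infty}\le q\sup_tt\,\mu(|y|>t)^{1/p}$ gives $\|z'\|\le Kq(R/(1-\lambda^{-p}))^{1/p}$. As $g\le\lambda(z+z')$, we obtain (4).
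\end{proof}

In the next two proofs, $i_1,\dots,i_n$ are independent and uniformly distributed on $[N]$. All expectations are finite averages, so no continuity property of the norm of $Y$ is needed.

\subsection{Arbitrary lattice renormings}

\begin{prop}\label{p:general}
Let $\cD$ be a class of $K$-renormings of weak-$L^p$ spaces, each satisfying an upper $p$-estimate with constant $M$. Then
\[
\limsup_{k\to\infty}k^{-1/p}\rho_\cD(f_k)\le\frac{M\gamma_p}{\gamma_p(K)}.
\]
\end{prop}

\begin{proof}
Put $s=K^{-p}$ and $\Lambda=\log(1/s)$. Let $n=\lfloor k\Lambda\rfloor$ and $s_k=(1-\frac1k)^n$, so that $s_k\to s$. Fix $0<\delta<s$ and $R=(1+\Lambda)\delta^{-3}$, and take $k$ so large that $s_k>\delta$. Given $Y\in\cD$ and $y_1,\dots,y_N\in B_Y$, apply Lemma~\ref{l:reduce}. Define disjoint random sets
\[
W_l=A_{i_l}\setminus\bigcup_{r<l}A_{i_r}\quad(1\le l\le n),\qquad V=\Om'\setminus\bigcup_{l\le n}A_{i_l}.
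\]
For each $\omega\in\Om'$ we have
\[
\PP(\omega\in W_l)=\pi_l:=\tfrac1k\bigl(1-\tfrac1k\bigr)^{l-1},\qquad\PP(\omega\in V)=s_k.
\]

We first show that $V$ usually occupies a proportion close to $s_k$ of a given level set. Let $\xi_j=\mu(V\cap\Om_j)/\mu(\Om_j)$, which has mean $s_k$. For $\omega,\omega'\in\Om'$ put $c(\omega,\omega')=\frac1N\sum_i\chi_{A_i}(\omega)\chi_{A_i}(\omega')\in[0,\frac1k]$. Then
\[
\PP(\omega,\omega'\in V)=\bigl(1-\tfrac2k+c(\omega,\omega')\bigr)^n\le\bigl(1-\tfrac2k\bigr)^n+nc(\omega,\omega')\le s_k^2+nc(\omega,\omega').
\]
The average of $c$ over $\Om_j\times\Om_j$ is $\frac1N\sum_i\theta_{ij}^2$. Hence $\operatorname{Var}\xi_j\le n/(kR)\le\delta^3$. With $t=s_k+\delta$, Chebyshev's inequality gives $\PP(\xi_j>t)\le\delta$. Let $V'$ be the union of the sets $V\cap\Om_j$ for which $\xi_j\le t$. Then
\begin{equation}\label{eq:Vprob}
\PP(\omega\in V')\ge s_k-\delta\qquad(\omega\in\Om').
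\end{equation}

Next we claim that, for every outcome,
\begin{equation}\label{eq:Vnorm}
\|z\chi_{V'}\|\le K(tk)^{1/p}.
\end{equation}
Given a set $A$ of finite measure, put
\[
h=\sum_{j\in\Gamma}\frac{\mu(A\cap V'\cap\Om_j)}{t\,\mu(\Om_j)}\chi_{\Om_j}.
\]
Then $0\le h\le1$ and $\int h\,d\mu\le\mu(A)/t$. Since $z$ is constant on each $\Om_j$, Jensen's inequality gives
\begin{align*}
\int_Az\chi_{V'}\,d\mu=t\int zh\,d\mu&=t\int_0^1\int_{\{h>v\}}z\,d\mu\,dv\\
&\le t\|z\|_{p,\infty}\int_0^1\mu(h>v)^{1/q}\,dv\le t^{1/p}\|z\|_{p,\infty}\,\mu(A)^{1/q}.
\end{align*}
Now \eqref{eq:Vnorm} follows from Lemma~\ref{l:reduce}(3).
\medskip

Let $\alpha_0,\dots,\alpha_n\ge0$ with $\sum_l\alpha_l^p\le1$, and consider the random vector
\[
u=\frac{\alpha_0}{K(tk)^{1/p}}\,z\chi_{V'}+\sum_{l=1}^n\alpha_l\,z\chi_{W_l}.
\]
By \eqref{eq:Vnorm}, Lemma~\ref{l:reduce}(1) and the upper $p$-estimate, $\|u\|\le M$ for every outcome. Hence $\|\mathbb Eu\|\le M$. On the other hand, \eqref{eq:Vprob} gives the pointwise bound
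\[
\mathbb Eu\ge\Bigl(\frac{\alpha_0(s_k-\delta)}{K(tk)^{1/p}}+\sum_{l=1}^n\alpha_l\pi_l\Bigr)z.
\]
We optimize over $\alpha$ and use
\[
\sum_{l=1}^n\pi_l^q=\frac{k^{-q}(1-s_k^q)}{1-(1-\frac1k)^q}\ge k^{1-q}\,\frac{1-s_k^q}q.
\]
The result is
\[
k^{-1/p}\|z\|\le M\Bigl(\frac{1-s_k^q}q+\frac{(s_k-\delta)^q}{K^q(s_k+\delta)^{q-1}}\Bigr)^{-1/q}.
\]
This bound does not depend on $Y$ or on the $y_i$. Insert it in Lemma~\ref{l:reduce}(4) and \eqref{eq:fk}, let $k\to\infty$, and then let $\delta\to0$. The proposition follows because
\[
\frac{1-s^q}q+\frac s{K^q}=\frac{1-K^{-pq}+qK^{-p-q}}q=\frac{\gamma_p(K)^q}{\gamma_p^q}.\qedhere
\]
\end{proof}

\subsection{Rearrangement invariant renormings}
We call a renorming of $L^{p,\infty}(\mu)$ \emph{rearrangement invariant} if $\mu$ is non-atomic or a counting measure, and equimeasurable functions have equal norms. In this case the pieces can be moved so that they do not overlap.

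\begin{prop}\label{p:ri}
If, in Proposition~\ref{p:general}, all members of $\cD$ are rearrangement invariant, then $\limsup_{k\to\infty}k^{-1/p}\rho_\cD(f_k)\le M$.
\end{prop}

\begin{proof}
Fix $0<\delta<1$, and let $R=3\delta^{-3}$ and $n=\lceil(1+\delta)k\rceil$. Given $Y\in\cD$ and $y_1,\dots,y_N\in B_Y$, apply Lemma~\ref{l:reduce}. The random variable $\eta_j=\sum_{l=1}^n\theta_{i_lj}$ has mean $n/k\ge1+\delta$ and variance at most $n/(kR)\le\delta^3$. Thus $\PP(\eta_j<1)\le\delta$. Let $H$ be the union of the $\Om_j$ with $\eta_j\ge1$. Then $\mathbb E(z\chi_H)\ge(1-\delta)z$.

Fix an outcome. If $\eta_j\ge1$, the assumption on $\mu$ allows us to partition $\Om_j$ into sets $B_{1j},\dots,B_{nj}$, where $B_{lj}$ has the same measure as some subset of $A_{i_l}\cap\Om_j$. Let $B_l$ be the union of the $B_{lj}$ over these $j$. Then $z\chi_{B_l}$ is equimeasurable with a function between $0$ and $z\chi_{A_{i_l}}$, so it has norm at most one. The $B_l$ partition $H$, and therefore $\|z\chi_H\|\le Mn^{1/p}$.

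Averaging gives $(1-\delta)\|z\|\le Mn^{1/p}$. Apply Lemma~\ref{l:reduce}(4), let $k\to\infty$, and then let $\delta\to0$.
\end{proof}

\subsection{The lower bounds}

\begin{thm}\label{t:lower}
Let $K\ge1$, and let $\cD$ be a non-empty class of $K$-renormings of weak-$L^p$ spaces over arbitrary measures. Suppose that
\[
c_1^{-1}\rho_\cD\le\rho\le c_2\,\rho_\cD\qquad\text{on }\FVL[\ell^1].
\]
Then $c_1c_2\ge\gamma_p(K)$. If all members of $\cD$ are rearrangement invariant, then $c_1c_2\ge\gamma_p$.
\end{thm}

\begin{proof}
Let $Y\in\cD$ and let $y_1,\dots,y_m\in Y$ be non-zero. Consider the contraction $\ell^1\to Y$ sending $e_i$ to $y_i/\|y_i\|$ for $i\le m$ and to $0$ otherwise. It shows that
\[
\Bigl\|\bigvee_i|y_i|\Bigr\|\le\rho_\cD\Bigl(\bigvee_i\|y_i\|\,|\delta_{e_i}|\Bigr)\le c_1\,\rho\Bigl(\bigvee_i\|y_i\|\,|\delta_{e_i}|\Bigr)\le c_1\Bigl(\sum_i\|y_i\|^p\Bigr)^{1/p}.
\]
We may therefore take $M=c_1$ in Proposition~\ref{p:general}. Together with Proposition~\ref{p:free}, this gives $\gamma_p\le c_2c_1\gamma_p/\gamma_p(K)$. For the last assertion, use Proposition~\ref{p:ri} instead.
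\end{proof}

\begin{cor}\label{c:sharp}
The following statements hold.
\begin{enumerate}
\item The constant $\gamma_p$ in \eqref{eq:GLTT} is optimal, already for $E=\ell^1$.
\item If $Y$ is lattice isomorphic to some $L^{p,\infty}(\mu)$, then $\rho_Y\ne\rho$ on $\FVL[\ell^1]$.
\item The least $C$ such that every $X\in\cC$ admits a lattice homomorphism $J$ into an $\ell^\infty$-sum of weak-$L^p$ spaces with $\|x\|\le\|Jx\|\le C\|x\|$ is $C=\gamma_p$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is the case $K=1$ of the theorem. For (2), multiplying the norm of $Y$ by a constant does not change $\rho_Y$. So we may assume that $Y$ is a $K$-renorming for some $K$, and $\gamma_p(K)>1$. In (3), the value $C=\gamma_p$ works by \cite[Proposition 3.3]{GLTT}. If $C$ works and $\cD$ is the class of all weak-$L^p$ spaces, then composing with $J$ and the coordinate projections gives $\rho_\cD\le\rho\le C\rho_\cD$. Hence $C\ge\gamma_p$.
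\end{proof}

\section{Optimal model spaces}\label{s:upper}

In this section we construct a renorming which attains the constant $\gamma_p(K)$, and a symmetric space which witnesses $\rho$ exactly. Both are obtained by placing countably many of the spaces $\ell_\psi$ inside one sequence space.
\medskip

Let $\mathcal P_n$ be the set of admissible functions on $[n]$ with $\psi([n])=1$. It is separable, being a subset of $\R^{2^n}$. Fix a sequence $(\psi_m)$ which lists, infinitely often, every member of a countable dense subset of every $\mathcal P_n$. Put $X_m=\ell_{\psi_m}$, and note that
\begin{equation}\label{eq:l1}
\sum_i|x_i|\le\|x\|\qquad(x\in X_m).
\end{equation}

\begin{lem}\label{l:criterion}
Let $Y\in\cC$. Suppose that there are contractive lattice homomorphisms $J_m:X_m\to Y$ with $\|J_mx\|\ge c_m\sum_i|x_i|$ for all $x\in X_m$, where $c_m\to c>0$. Then $c\rho\le\rho_Y\le\rho$ for every $E$.
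\end{lem}

\begin{proof}
The second inequality is clear. For the first, take non-zero $x_1^*,\dots,x_n^*\in E^*$ with $\nu(x_1^*,\dots,x_n^*)=1$. Define $\psi\in\mathcal P_n$ and $T$ by \eqref{eq:psi}. Given $\ep>0$, there are infinitely many $m$ with $\psi_m\in\mathcal P_n$ and $\psi\le(1+\ep)\psi_m$. For these $m$ we have $\|J_mT\|\le1+\ep$, and so
\[
(1+\ep)\rho_Y(f)\ge\|J_m(f(x_k^*))_k\|\ge c_m\sum_k|f(x_k^*)|.
\]
Let $m\to\infty$ and $\ep\to0$, and apply Theorem~\ref{t:exact}.
\end{proof}

\subsection{The best renorming of \texorpdfstring{$\ell^{p,\infty}$}{weak-lp}}

\begin{lem}\label{l:block}
Let $K\ge1$, $\ep>0$, $\psi\in\mathcal P_n$ and $X=\ell_\psi$. There are a finite set $\Om$, an admissible function $\Psi$ on $\Om$ and a lattice homomorphism $J:X\to\R^\Om$ such that, with respect to counting measure on $\Om$:
\begin{enumerate}
\item $\|y\|_\Psi\le K\|y\|_{p,\infty}$ for all $y\in\R^\Om$;
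\item $\|Jx\|_{p,\infty}\le\|x\|$ and $\|Jx\|_\Psi\le\|x\|$ for all $x\in X$;
\item $\|Jx\|_\Psi\ge(1+\ep)^{-2/q}\gamma_p(K)^{-1}\sum_i|x_i|$ for all $x\in X$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $b=(b_i)$ be the positive multiple of $(1,\dots,1)$ that has norm one in $X^*$. As in \eqref{eq:l1}, $\sum_i|x_i|\le\|x\|$, so $b_i\ge1$. Choose $a\in X_+$ with $\|a\|=1=b(a)$, and put $d_i=a_ib_i$. Then $\sum_id_i=1$. For $\theta\in[0,1]^n$ define
\[
\sigma(\theta)=\|(\theta_ib_i)_i\|_{X^*},\qquad d(\theta)=\sum_i\theta_id_i.
\]
Evaluation at $a$ shows that $d(\theta)\le\sigma(\theta)$. By Lemma~\ref{l:dual},
\begin{equation}\label{eq:pisier}
\sigma(\theta)^q\le1-\sigma(\mathbf 1-\theta)^q\le1-(1-d(\theta))^q\le q\,d(\theta).
\end{equation}
In particular, every $d_i$ is positive.

Choose a finite set $\Om$, of cardinality $L$, and a partition $\Om_1,\dots,\Om_n$ of it with $(1+\ep)^{-1}d_i\le|\Om_i|/L\le(1+\ep)d_i$. For $B\subseteq\Om$ let $\theta(B)=(|B\cap\Om_i|/|\Om_i|)_i$, and abbreviate $\sigma(B)=\sigma(\theta(B))$ and $d(B)=d(\theta(B))$. Then $d$ is a probability measure on $\Om$ with
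\[
(1+\ep)^{-1}d(B)\le|B|/L\le(1+\ep)d(B),
\]
and $\sigma^q$ is superadditive by Lemma~\ref{l:dual}. With $\tau=(q(1+\ep)/L)^{1/q}$, inequality \eqref{eq:pisier} gives $\sigma(B)\le\tau|B|^{1/q}$. Define
\[
Jx=\frac1\tau\sum_i\frac{b_ix_i}{|\Om_i|}\chi_{\Om_i},\qquad
\Psi(B)^q=\max_{A\subseteq B}\Bigl(\frac{\sigma(A)^q}{\tau^q}+\frac{|B\setminus A|}{K^q}\Bigr).
\]
The function $\Psi$ is admissible, since both $\sigma^q$ and cardinality are superadditive. Taking $A=\emptyset$ gives $\Psi(B)\ge|B|^{1/q}/K$, which proves (1). Moreover,
\[
\sum_{\omega\in B}|Jx(\omega)|=\frac1\tau\sum_i\theta_i(B)b_i|x_i|\le\frac{\sigma(B)}\tau\|x\|\le\min\{|B|^{1/q},\Psi(B)\}\,\|x\|,
\]
which proves (2).

For (3), let $A\subseteq\Om$ and $t=d(\Om\setminus A)$. By \eqref{eq:pisier}, $\sigma(A)^q\le1-t^q$. Also $\tau^q|\Om\setminus A|\le q(1+\ep)^2t$. Therefore
\[
\tau^q\Psi(\Om)^q\le(1+\ep)^2\max_{0\le t\le1}\bigl(1-t^q+qK^{-q}t\bigr)=(1+\ep)^2\gamma_p(K)^q,
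\]
the maximum being attained at $t=K^{-p}$. Since $\|Jx\|_\Psi\ge\sum_ib_i|x_i|/(\tau\Psi(\Om))$, we obtain (3).
\end{proof}

\begin{thm}\label{t:upper}
For every $K\ge1$ there is a $K$-renorming $Y\in\cC$ of $\ell^{p,\infty}$, with the Fatou property, such that
\[
\rho_Y\le\rho\le\gamma_p(K)\,\rho_Y
\]
for every Banach space $E$. By Theorem~\ref{t:lower}, the constant $\gamma_p(K)$ is best possible.
\end{thm}

\begin{proof}
Apply Lemma~\ref{l:block} to $X_m$ with $\ep=1/m$, obtaining $\Om^m$, $\Psi_m$ and $J_m$. Identify the $\Om^m$ with disjoint subsets of $\N$, and set
\[
\|y\|_Y=\max\Bigl\{\|y\|_{p,\infty},\ \sup_m\|y|_{\Om^m}\|_{\Psi_m}\Bigr\}.
\]
This is a $K$-renorming by Lemma~\ref{l:block}(1), and $Y\in\cC$ by Lemma~\ref{l:model}. The norm is lower semicontinuous for pointwise convergence, so $Y$ has the Fatou property. By parts (2) and (3) of Lemma~\ref{l:block}, Lemma~\ref{l:criterion} applies with $c=1/\gamma_p(K)$.
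\end{proof}

\subsection{A symmetric space which witnesses the norm exactly}
In the next construction each coordinate of each $X_m$ receives its own scale. The scales are so far apart that rearrangements barely mix them.

\begin{thm}\label{t:U}
There is a symmetric sequence space $U\in\cC$, with the Fatou property, such that $\rho=\rho_U$ for every Banach space $E$. That is, for $f\in\FVL[E]$,
\[
\|f\|_{\fbl[E]}=\sup\Bigl\{\|(f(x_k^*))_{k=1}^n\|_U:\ n\in\N,\ \sup_{x\in B_E}\|(x_k^*(x))_{k=1}^n\|_U\le1\Bigr\}.
\]
\end{thm}

\begin{proof}
Split $\N$ into consecutive intervals $I_m$ with $|I_m|=\dim X_m$, and index the coordinates of $X_m$ by $I_m$. For $i\in\N$ put
\[
N_i=2^{i^2},\qquad h_i=N_i^{-1/(2p)},\qquad\eta_i=\sum_{l\ne i}2^{-|l^2-i^2|/(2p)}.
\]
Since $|l^2-i^2|\ge l+i$ for $l\ne i$, we have $\sum_i\eta_i<\infty$. Choose disjoint sets $\Om_i\subseteq\N$ with $|\Om_i|=N_i$, and let $\Om^m=\bigcup_{i\in I_m}\Om_i$. For $B\subseteq\Om^m$ let $\theta_i(B)=|B\cap\Om_i|/N_i$, and define
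\[
\Psi_m(B)=\|(\theta_i(B))_{i\in I_m}\|_{X_m^*}+\sum_{i\in I_m}\eta_i\,\theta_i(B)^{1/q}.
\]
Each summand has a superadditive $q$-th power, the first by Lemma~\ref{l:dual}. By Minkowski's inequality so does the sum. Thus $\Psi_m$ is admissible.

Let $v$ be the weight equal to $1/(h_iN_i)$ on $\Om_i$. For a sequence $y$ define
\[
\|y\|_U=\sup_m\ \sup_{\varphi}\ \|v\cdot(y\circ\varphi)\|_{\Psi_m},
\]
where $\varphi$ runs over the injections $\Om^m\to\N$. Let $U$ be the set of sequences for which this is finite. The expression is symmetric and lower semicontinuous for pointwise convergence, and it dominates a multiple of the supremum norm. Hence $U$ is a symmetric Banach lattice with the Fatou property. By Lemma~\ref{l:model}, $U\in\cC$.
\medskip

Define lattice homomorphisms $J_rx=\sum_{l\in I_r}x_lh_l\chi_{\Om_l}$ for $x\in X_r$. We show that $\|J_rx\|_U\le1$ whenever $\|x\|\le1$; in particular, $U$ contains $c_{00}$. Fix $m$, an injection $\varphi:\Om^m\to\N$ and a set $B\subseteq\Om^m$, and write $\theta_i=\theta_i(B)$. Then
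\[
\sum_{\omega\in B}v(\omega)\,|J_rx(\varphi(\omega))|\le\sum_{i\in I_m}\sum_{l\in I_r}|x_l|\,\frac{h_l}{h_i}\min\Bigl\{\frac{N_l}{N_i},\theta_i\Bigr\}.
\]
Terms with $l=i$ occur only if $r=m$. Their sum is at most $\sum_i|x_i|\theta_i\le\|(\theta_i)_i\|_{X_m^*}$. For the other terms we use $|x_l|\le1$, which follows from \eqref{eq:l1}. If $l>i$, we bound the minimum by $\theta_i^{1/q}$. If $l<i$, we bound it by $(N_l/N_i)^{1/p}\theta_i^{1/q}$. In both cases the term is at most $2^{-|l^2-i^2|/(2p)}\theta_i^{1/q}$. The whole sum is therefore at most $\Psi_m(B)$, as required.
\medskip

Finally, take $\varphi$ to be the inclusion and $B=\Om^m$. By \eqref{eq:l1}, $\Psi_m(\Om^m)\le1+\sum_{i\in I_m}\eta_i$, so
\[
\|J_mx\|_U\ge\Bigl(1+\sum_{i\in I_m}\eta_i\Bigr)^{-1}\sum_{i\in I_m}|x_i|.
\]
As $\sum_{i\in I_m}\eta_i\to0$, Lemma~\ref{l:criterion} applies with $c=1$. The displayed formula in the theorem is then \eqref{eq:Y}.
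\end{proof}

By Corollary~\ref{c:sharp}(2), $U$ is not lattice isomorphic to any weak-$L^p$ space.

\section{Subspace problem}\label{s:sub}

Let $F$ be a closed subspace of $E$. The inclusion $\iota:F\to E$ induces a contractive lattice homomorphism $\overline\iota:\fbl[F]\to\fbl[E]$, given by $(\overline\iota f)(x^*)=f(x^*|_F)$. In \cite[Section 5]{GLTT}, push-outs are used to characterize when $\overline\iota$ is an embedding. That criterion involves extensions into larger lattices, and it determines the embedding constant up to the factor $2^{1/q}\gamma_p$; the push-out argument is revisited in \cite{GLTT2}. Formula \eqref{eq:exact} gives a criterion with fixed finite dimensional ranges and no loss, in the spirit of \cite[Theorem 3.7]{OTTT} for $p$-convex lattices.

\begin{thm}\label{t:sub}
For $C\ge1$, the following are equivalent.
\begin{enumerate}
\item $\|f\|\le C\|\overline\iota f\|$ for every $f\in\fbl[F]$.
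\item For every $n$, each operator $T:F\to\ell^1(n)$ has an extension $\widetilde T:E\to\ell^1(n)$ with $M^{(p,\infty)}(\widetilde T)\le C\,M^{(p,\infty)}(T)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $D_E$ be the set of tuples in $(E^*)^n$ with $\nu\le1$, and define $D_F$ likewise. These sets are convex and weak$^*$-compact. By Remark~\ref{r:convex}, condition (2) says that, for every $n$, each tuple in $D_F$ is the restriction of a tuple in $CD_E$.
\medskip

\noindent(2)$\implies$(1): This follows at once from \eqref{eq:exact}.
\medskip

\noindent(1)$\implies$(2): For $x_1,\dots,x_n\in E$ and $g=\bigvee_k\delta_{x_k}^+$, we claim that
\begin{equation}\label{eq:support}
\rho(g)=\sup\Bigl\{\sum_kx_k^*(x_k):\ (x_k^*)\in D_E\Bigr\}.
\end{equation}
The inequality $\ge$ follows from \eqref{eq:exact}, since $x_k^*(x_k)\le g(x_k^*)$. For the converse, let $(z_l^*)$ be a finite family with $\nu((z_l^*))\le1$. Assign each $l$ with $g(z_l^*)>0$ to one index $k$ such that $g(z_l^*)=z_l^*(x_k)$. Let $x_k^*$ be the sum of the functionals assigned to $k$. Deleting functionals and adding them in groups do not increase $\nu$. Hence $(x_k^*)\in D_E$, and $\sum_kx_k^*(x_k)=\sum_lg(z_l^*)$. This proves \eqref{eq:support}.

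The restrictions to $F$ of the tuples in $CD_E$ form a convex weak$^*$-compact subset of $(F^*)^n$. By \eqref{eq:support}, applied in $E$ and in $F$, and by (1), the support function of this set dominates that of $D_F$. By the Hahn--Banach theorem, the set contains $D_F$.
\end{proof}

\end{document}
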